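# Networked control systems: ergodicity and the number of attractors

Claude

*Autonomous unpublished manuscript*

## Abstract

In this paper, the ergodicity conjecture of Zhang and Chen for the scalar loop $x(t+1)=ax(t)+bv(t)$ with a fixed transmission deadband is disproved. It turns out that for $|a-1|<|b|$ and small $b<0$, uniformly away from the edges of this wedge, the number of coexisting attractors has exact order $1/|b|$. That many attractors have open basins and different long-run transmission rates. The wedge contains stable, marginal and unstable plants, and it cannot be widened. For a sampled continuous-time plant, the number of attractors therefore grows in proportion to the sampling frequency. Finally the example $a=0.9$, $b=-0.3$, whose transitivity was left open, is solved: it has one oscillatory attractor, a tower over an irrational rotation.

## 1 Introduction

### 1.1 Deadband related control

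One way to reduce network traffic is to send a measurement only when it differs enough from the last one sent. Zhang & Chen [2005] studied this rule for the system

$$
x(t+1)=ax(t)+bv(t),\qquad
v(t)=\begin{cases}x(t),&|x(t)-v(t-1)|>\delta,\\ v(t-1),&\text{otherwise,}\end{cases}\tag{1}
$$

where $\delta>0$ and $|a+b|<1$. Its state is $(v(t-1),x(t))\in\mathbb R^2$. They gave a sufficient condition for convergence, constructed periodic orbits, and observed aperiodic oscillations that looked chaotic.

### 1.2 The ergodicity problem

That paper left two questions.

1. Is the system ergodic, as the unstable quantized loop of Delchamps [1990] is? The authors expected so (their Sec. 2.1.3). They also asked whether the attracting set is topologically transitive.
2. For $a=0.9$, $b=-0.3$, what is the oscillatory $\omega$-limit set, and is it transitive (their Sec. 2.1.1)?

Zhang *et al.* [2007] constructed first-return maps, characterized the simplest periodic orbits, and restated ergodicity for $a>1$ as a conjecture. Zhang *et al.* [2011] proved that almost all parameters admit no periodic orbits. Periodic orbits thus say nothing about the conjecture at typical parameters.

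In logarithmic coordinates, the return map of (1) is an interval translation map in the sense of Boshernitzan & Kornfeld [1995]. Kryzhevich *et al.* [2021] used such maps for a system with hysteresis. Gardini *et al.* [2025] studied homogeneous piecewise linear maps of the line, and noted that these have no nonzero hyperbolic cycles and may have coexisting attractors. Drach *et al.* [2026] proved that interval translation maps of finite type contain an open dense set. None of these works counts attractors in the family (1). For relative triggering thresholds, Gleizer & Mazo [2022] studied how long-run traffic depends on the initial state.

### 1.3 A new multistability result

Both questions are answered here.

- The conjecture fails on an open set of parameters. The number of attractors is unbounded, and its order of growth is determined (Theorem 1, Corollaries 1 and 2).
- For $a=0.9$, $b=-0.3$, the oscillatory attractor is unique, transitive and uniquely ergodic (Theorem 2).

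The main new step is Lemma 3, which constructs a barrier that stops an oscillation from shrinking. We know of no earlier result of this kind for (1). All proofs are self-contained, and no simulation is used.

Sec. 2 counts the attractors, Sec. 3 treats the example, and Sec. 4 lists remaining problems.

## 2 Attractors

Throughout, $a>0$ and $c:=1-a-b\in(0,1)$.

### 2.1 The transmission map

Define

$$
p_k:=\frac1{1+a+\dots+a^{k-1}},\qquad p_0:=\infty,\qquad I_k:=(p_k,p_{k-1}].
$$

The *breakpoints* $p_k$ decrease to $p_*:=\max\{0,1-a\}$, and

$$
p_{k-1}/p_k=a+p_{k-1}\qquad(k\ge2).\tag{2}
$$

Suppose $x(t)$ is transmitted, and put $u=c|x(t)|/\delta$. Up to and including the next transmission, $x(t+k)=(1-c/p_k)x(t)$. If $u\le p_*$, there is no further transmission. If $u\in I_k$, the next one occurs after $k$ steps, and $u$ is replaced by

$$
f(u)=g_ku,\qquad g_k:=|c/p_k-1|.
$$

This is the half-step form of the return map of Zhang *et al.* [2007].

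For $u\in I_k$ let $E(u):=u/p_k$. Then $1<E(u)\le a+u$ and $f(u)=|c-p_k|E(u)=|cE(u)-u|$. Hence $f(u)\ge c-p_k$ always, and

$$
\begin{aligned}
c-p_k<f(u)&\le ca-(1-c)u&&\text{if }p_k<c,\\
f(u)&<u-c&&\text{if }p_k\ge c.
\end{aligned}\tag{3}
$$

A trajectory of (1) is *oscillatory* if it transmits infinitely often. It then defines an *orbit* $u_{m+1}=f(u_m)$ with all $u_m>p_*$. An orbit, or an oscillatory trajectory, is *aperiodic* if it is not eventually periodic.

A *trapping set* is a nonempty compact set $K\subset(p_*,\infty)$ such that

$$
g_k\,(K\cap\overline{I_k})\subset\operatorname{int}K\quad\text{for all }k.
$$

All initial states in the nonempty open set $\{|x-v|>\delta,\ c|x|/\delta\in\operatorname{int}K\}$ give orbits that stay in $K$. The *attractor* of $K$ is the closure of the union of the $\omega$-limit sets of the trajectories whose orbits enter $K$. On this attractor $c|v|/\delta\in\operatorname{int}K$.

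We count attractors in two ways:

- $N(a,b)$ is the largest number of pairwise disjoint trapping sets.
- $M(a,b)$ is the largest number of pairwise disjoint $\omega$-limit sets of aperiodic trajectories.

**Theorem 1.** *For every $\eta\in(0,1)$ there are $C,b_0>0$ such that the following hold whenever*

$$
-b_0<b<0,\qquad |a-1|\le(1-\eta)|b|.\tag{4}
$$

1. *There are at least $1/(C|b|)$ pairwise disjoint trapping sets $K_i$, and pairwise disjoint closed intervals $T_i$, such that along every orbit entering $K_i$ all limit points of the mean inter-transmission time lie in $T_i$.*
2. *Both $N(a,b)$ and $M(a,b)$ are at most $C/|b|$.*
3. *For each $a$ and all but countably many $b$, every oscillatory trajectory is aperiodic and $N(a,b)\le M(a,b)$.*

**Remark 1:** The wedge $|a-1|<|b|$ is the largest possible. If $a-1\ge|b|$, the loop is not stable even without a deadband. If $1-a\ge|b|$, all trajectories converge, by Theorem 1 of Zhang & Chen [2005]. Indeed, (3) then gives either $f(u)<u-c$ or $f(u)<ca-(1-c)p_*=|b|\le p_*$, so transmissions stop.

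**Corollary 1.** *Under (4) with $|b|$ small, no single probability measure gives the time averages of Lebesgue almost every oscillatory trajectory. Moreover, no trajectory accumulates on all the attractors.*

**Proof:** On open sets of initial states, $c|v|/\delta$ remains in the disjoint compact sets $K_1$ and $K_2$. A continuous function of $v$ separating these sets has different time averages on them. A trajectory accumulating on both attractors would enter both $K_1$ and $K_2$, which is impossible. ■

**Corollary 2.** *Let $\dot x=Ax+Bv$ with $B<-|A|$, and let the deadband be checked every $h$ time units. Then the number $N$ of attractors has exact order $1/h$ as $h\to0$.*

**Proof:** Here $a=e^{Ah}$ and $b=B\int_0^he^{As}ds$. Thus $(a-1)/|b|=A/|B|$ and $|b|\sim|B|h$, and Theorem 1 applies. ■

For the proof of Theorem 1, write

$$
a=1+\theta c .
$$

Under (4), $\eta|b|\le c\le2|b|$, and $\theta$ lies in a compact set $\Theta\subset(-\frac12,\infty)$ depending only on $\eta$.

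### 2.2 The upper bound

The first lemma uses a standard recurrence argument for piecewise translations.

**Lemma 1.** *Every orbit satisfies $\inf u_m>0$, and $u_m<ca$ for large $m$. If it is aperiodic, then $\liminf E(u_m)=1$. If, in addition, all $u_{2m}$ lie in one interval $I_k$, then $\liminf E(u_{2m+1})=1$.*

**Proof:** By (3), $f(u)<\max\{ca,u-c\}$, which gives the upper bound. If $a<1$, then $u_m>1-a$. If $a\ge1$, then $p_k\to0$ and $u_{m+1}\ge\min\{|c-p_k|:p_k\ne c\}>0$.

Suppose $E(u_m)\ge E_0>1$ for all large $m$, or, in the last assertion, for all large odd $m$. By compactness there are large even $m<m'$ with $r:=u_{m'}/u_m\in(1/E_0,E_0)$.

Two points with ratio $r$ lie in the same $I_k$ if the larger one has $E\ge E_0$. In the last assertion, the even terms share an interval by hypothesis. Induction therefore gives $u_{m'+j}=ru_{m+j}$ for all $j\ge0$, so $u_{m+i(m'-m)}=r^iu_m$. The two bounds force $r=1$, contradicting aperiodicity. ■

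**Proposition 1.** *There is $\zeta>0$ such that, for $\theta\in\Theta$ and small $c$, every aperiodic orbit accumulates at a breakpoint in $[p_*+\zeta c,\,ca]$.*

**Proof:** Write $p_*=wc$, where $w=\max\{0,-\theta\}<\frac12$. The function

$$
\psi(z):=z(\theta+z)-(\theta+1-z)
$$

increases for $z>0$. Its value at $1-w$ is $1$ if $\theta\ge0$, and $(1+\theta)(1+2\theta)$ if $\theta<0$. Choose $\zeta>0$ such that $w+2\zeta<\frac12$ and $\psi(1-w-2\zeta)>0$ throughout $\Theta$. Put $\gamma=w+\zeta$.

The orbit cannot tend to $p_*$, since $u_{m+1}\ge c-u_m$ and $c-p_*>p_*$. So there is a least $k$ for which $I_k$ is visited infinitely often. After discarding finitely many terms,

$$
c-p_k\le u_m\le p_{k-1},\qquad u_m<ca .
$$

In particular $p_k<ca$, and (2) gives $p_{k+1}<c$.

*Case 1: $p_k<(1-\gamma)c$.* All terms lie in $(\gamma c,ca)$. Only finitely many breakpoints lie near this interval, so Lemma 1 gives the claim.

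*Case 2: $p_k\ge(1-\gamma)c$.* For small $c$, (2) gives $z:=p_{k+1}/c\ge1-w-2\zeta$. Hence $\psi(z)>0$, and

$$
ca-(1-c)(c-p_{k+1})=p_{k+1}+c^2(\theta+1-z)<p_{k+1}+c^2z(\theta+z)<p_k .
$$

By (3), an orbit that enters $(c-p_{k+1},p_k]$ stays there. Our orbit therefore never enters this interval. A term $u_m\le p_k$ has a successor greater than $c-p_{k+1}$, so that successor lies in $I_k$.

Take a subsequence with $E(u_m)\to1$. If infinitely many of its terms lie in $I_k$, they tend to $p_k$. Otherwise, along the subsequence,

$$
p_k<u_{m+1}=cE(u_m)-u_m\le p_k+c\,(E(u_m)-1).
$$

Again $p_k$ is a limit point, and $\gamma c\le p_k<ca$. ■

**Proof of Theorem 1, parts 2 and 3:** By (2), consecutive breakpoints in $[\gamma c,ca]$ have ratio at least $1+\zeta c$. Since $a/\gamma\le2/\zeta$, there are $O(1/c)$ of them.

The state just after a transmission of $x$ is $(x,(1-c)x)$. By Proposition 1, the $\omega$-limit set of every aperiodic trajectory contains one of the $O(1/c)$ points $\pm(\delta p_k/c)(1,1-c)$. Thus $M\le C/|b|$.

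A periodic orbit requires $\prod_i(c/p_{k_i}-1)^2=1$ for some finite list of indices. For fixed $a$, this is a countable family of nontrivial polynomial equations in $c$. Outside their roots, disjoint trapping sets yield aperiodic trajectories with disjoint $\omega$-limit sets. This proves part 3.

Finally, the breakpoints do not depend on $b$, and the $g_k$ are continuous in $b$. So any finite family of trapping sets persists when $b$ is replaced by a nearby nonexceptional $b'<b$. If its members are disjoint, their number is at most $M(a,b')\le C/|b|$. ■

### 2.3 A limiting system

Without overshoot, that is with $E\equiv1$, the map would be the involution $u\mapsto c-u$. The overshoot $E-1$ decides the long-run behavior, so we magnify $f$ near a pair of points $u$ and $c-u$. Sec. 2.4 shows that the following system is the limit.

Let $\mu,\rho\ge1$ and $\beta\in\mathbb R$, and put

$$
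\sigma=\rho\mu,\qquad \kappa=1+1/\rho,\qquad d_j=(\beta-j)/\rho .
$$

Define $G_\beta$ on two copies of the real line, with coordinates $y$ and $y'$, by

$$
\begin{aligned}
y\in[i\mu,(i+1)\mu]&\ \longmapsto\ y'=y-i\mu+\beta-\sigma i,\\
y'\in[j,j+1]&\ \longmapsto\ y=y'-j+d_j,
\end{aligned}\qquad i,j\in\mathbb Z.\tag{5}
$$

At a common endpoint both values are allowed. Since $\mu+\sigma=\kappa\sigma$, the second iterate on the first line is

$$
H_\beta(y)=y+\kappa(\beta-\sigma i-j)\in[d_j,d_j+1],\tag{6}
$$

where $i,j$ are the branches used. Shifting the branch indices gives

$$
H_\beta(y+i\mu)=H_{\beta-\sigma i-j}(y)+i\mu\qquad\text{for all }i,j\in\mathbb Z.\tag{7}
$$

Call a closed set $S$ *strictly invariant* if $H_\beta(S)\subset\operatorname{int}S$. We construct two such sets. One bounds $y$ from above and the other bounds it from below.

**Lemma 2.** *If $0<\beta<\rho(\mu-1)$, some half-line $(-\infty,y_0]$ is strictly invariant.*

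**Proof:** Choose $1+\beta/\rho<y_0<\mu$. If $y\le y_0$, then $i\le0$, so $y'\ge\beta>0$ and $j\ge0$. By (6), $H_\beta(y)\le1+\beta/\rho<y_0$. ■

The opposite barrier is a half-line together with finitely many intervals. An orbit may leave the half-line, but it then stays in these intervals unless it returns.

Fix $n\ge1$ and put $q=2n+1$. Define

$$
Z=\kappa(\sigma-1)\frac{n(n+1)}2,\qquad
\beta_-=\frac{n/\rho-Z}{\kappa n+1/\rho},\qquad
\beta_+=\frac{n+1-\mu-Z}{\kappa n+1}.\tag{8}
$$

**Lemma 3.** *Suppose $(\mu,\rho,\beta)$ is sufficiently close to $(1,1,n/q)$, and $\beta_-<\beta<\beta_+$. Then there is a strictly invariant set that is bounded below and contains a half-line.*

**Proof:** For $\tau\ge0$ set $\lambda_0=\tau$, $\nu_0=\mu$, and for $1\le s\le n$,

$$
\begin{aligned}
\lambda_s&=\lambda_{s-1}-\kappa\big(\beta+(\sigma-1)s\big)+\tau,\\
\nu_s&=\nu_{s-1}+\kappa\big(\beta-1+(\sigma-1)(s-1)\big)+\tau .
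\end{aligned}
$$

At $(\mu,\rho,\beta,\tau)=(1,1,n/q,0)$ we have

$$
\lambda_s=-s+\frac sq,\qquad \nu_s=1-s-\frac sq,\qquad d_s=-s+\frac nq .
$$

The following strict inequalities hold at that point, and hence near it:

- (a) $-s\mu<\lambda_s<\nu_s<-(s-1)\mu$ for $1\le s\le n$.
- (b) $s<y+\beta+\kappa\sigma s<s+2$ for $y\in[\lambda_s,\nu_s]$ and $1\le s\le n$.
- (c) $\lambda_s<d_s$ for $1\le s<n$, and $d_s+1<\nu_{s-1}$ for $2\le s\le n$.
- (d) $\tau<\beta/\rho$, $\ \beta+\mu<2$, and $\beta+\mu-\sigma<1$.

We need two more, which are equalities at that point:

- (e) $\lambda_n<d_n$ and $\nu_n+\beta+\kappa\sigma n<n+1$.

For $\tau=0$, summing the recursions gives

$$
\lambda_n=-\kappa n\beta-Z,\qquad \nu_n+\beta+\kappa\sigma n=\mu+(\kappa n+1)\beta+Z .
$$

So for $\tau=0$, (e) is exactly the hypothesis $\beta_-<\beta<\beta_+$. Fix $\tau>0$ so small that (a)–(e) all hold, and let

$$
S=[\tau,\infty)\cup\bigcup_{s=1}^n[\lambda_s,\nu_s].
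$$

Suppose first that $y\ge\tau$. Then $i\ge0$ and $y'\le\beta+\mu-\sigma i$. By (d), $j\le1$, with equality possible only for $i=0$.

- If $j\le0$, then $H_\beta(y)\ge\beta/\rho>\tau$.
- If $j=1$, then $\lambda_1<d_1\le H_\beta(y)\le\mu+\kappa(\beta-1)=\nu_1-\tau$.

Now suppose $y\in[\lambda_s,\nu_s]$ with $s\ge1$. By (a), $i=-s$, so $y'=y+\beta+\kappa\sigma s$. By (b), $j\in\{s,s+1\}$.

- If $j=s$, then $\lambda_{s-1}+\tau\le H_\beta(y)\le d_s+1$. For $s=1$ the image lies in $(\tau,\infty)$. For $s\ge2$ it lies in $(\lambda_{s-1},\nu_{s-1})$, by (c).
- If $j=s+1$, then $s<n$ by (e). Using (c) or (e), we get $\lambda_{s+1}<d_{s+1}\le H_\beta(y)\le\nu_{s+1}-\tau$.

In every case $H_\beta(y)\in\operatorname{int}S$. ■

It remains to show that the window $(\beta_-,\beta_+)$ is nonempty for values of $\mu,\rho$ that arise from (1).

**Proposition 2.** *For every $\theta>-\frac12$ there is $z\in(\frac12,\min\{1,1+\theta\})$ with the following property. If*

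$$
\mu=\frac{\theta+z}{\theta+1-z},\qquad \rho=\frac z{1-z},\tag{9}
$$

*then $H_\beta$ has a nonempty compact strictly invariant set for every $\beta\in\mathbb R$.*

**Proof:** Choose $n$ so large that $2n^2/q>1/(1+2\theta)$, and let $z=\frac12+\varepsilon$. Then

$$
\rho-1=4\varepsilon+O(\varepsilon^2),\qquad \mu-1=\frac{4\varepsilon}{1+2\theta}+O(\varepsilon^2),\qquad Z=O(\varepsilon).
$$

Expanding (8) gives

$$
\begin{aligned}
q\beta_-&=n-Z-n(\rho-1)+\frac{n(n+1)}q(\rho-1)+O(\varepsilon^2),\\
q\beta_+&=n-Z-(\mu-1)+\frac{n^2}q(\rho-1)+O(\varepsilon^2).
\end{aligned}
$$

Hence $\beta_\pm\to n/q$ as $\varepsilon\to0$, and

$$
q(\beta_+-\beta_-)=4\varepsilon\left(\frac{2n^2}q-\frac1{1+2\theta}\right)+O(\varepsilon^2).
$$

For small $\varepsilon>0$ the window is nonempty, and Lemma 3 applies throughout it. Since $\sigma$ is continuous and strictly increasing in $z$, we may also take $\sigma$ irrational.

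Let $\beta$ be arbitrary. The sequence $\beta-\sigma i$, $i\ge0$, visits every interval modulo $1$ infinitely often. Choose $i,j$ with $\beta-\sigma i-j\in(\beta_-,\beta_+)$. By (7) and Lemma 3, $H_\beta$ has a strictly invariant set $S$ that is bounded below.

Next choose $i',j'$ with $\beta-\sigma i'-j'\in(0,\rho(\mu-1))$. By (7) and Lemma 2, $(-\infty,y_0+i'\mu]$ is strictly invariant. For large $i'$ it meets $S$, and the intersection is the required set. ■

### 2.4 The lower bound

**Proof of Theorem 1, part 1:** Fix $\theta_0\in\Theta$. Take $z_0,\mu,\rho$ from Proposition 2, so that $\sigma>1$. Consider indices $k$ with $p_k/c$ near $z_0$. For $\theta$ near $\theta_0$ we have $c-p_k>p_*$, so $c-p_k\in I_l$ for some $l=l(k)$.

*Step 1: convergence to (5).* Put

$$
\Delta=\log\frac{p_{l-1}}{p_l},\qquad \beta=\frac1\Delta\log\frac{c-p_k}{p_l}\in(0,1].
$$

Use the coordinates $u=p_ke^{\Delta y}$ near $p_k$ and $u=p_le^{\Delta y'}$ near $p_l$. In these coordinates each branch of $f$ is a translation.

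Let $(c,\theta,p_k/c)\to(0,\theta_0,z_0)$. By (2), $p_l/c\to1-z_0$ and $\Delta/c\to\theta_0+1-z_0$. For fixed integers $i,j$, (2) also gives

$$
\frac1\Delta\log\frac{p_{k-i}}{p_k}\to i\mu,\qquad \frac1\Delta\log\frac{p_{l-j}}{p_l}\to j .
$$

The right-hand limit of $f$ at a breakpoint $p<c$ is $c-p$. We have the identities

$$
c-p_{k-i}=p_le^{\Delta\beta}-(p_{k-i}-p_k),\qquad c-p_{l-j}=p_k+(p_le^{\Delta\beta}-p_{l-j}).
$$

Since $p_k/p_l\to\rho$, they yield, uniformly in $\beta$,

$$
\frac1\Delta\log\frac{c-p_{k-i}}{p_l}=\beta-\sigma i+o(1),\qquad
\frac1\Delta\log\frac{c-p_{l-j}}{p_k}=d_j+o(1).\tag{10}
$$

Thus, on bounded sets, the breakpoints and translations of $f$ differ by $o(1)$ from those of $G_\beta$.

*Step 2: a trapping set near every such breakpoint.* Fix $\beta_0\in[0,1]$, and let $X$ be a nonempty compact strictly invariant set of $H_{\beta_0}$. The relation $G_{\beta_0}$ is locally bounded and has closed graph. Hence a small compact neighborhood $X'$ of $G_{\beta_0}(X)$ satisfies $G_{\beta_0}(X')\subset\operatorname{int}X$. So $G_{\beta_0}$ maps $X\sqcup X'$ into its interior.

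This property survives small changes of the finitely many relevant breakpoints and translations. Otherwise, a limit of violating points would violate it for $G_{\beta_0}$, since both values are allowed at endpoints. By Step 1, $X\sqcup X'$ is a trapping set of $f$ whenever $(c,\theta,p_k/c,\beta)$ is close to $(0,\theta_0,z_0,\beta_0)$.

Cover $[0,1]$ by finitely many of the resulting neighborhoods of $\beta_0$. We obtain $L$ and $\xi>0$ with the following property. Whenever

$$
c<\xi,\qquad|\theta-\theta_0|<\xi,\qquad|p_k/c-z_0|<\xi,\tag{11}
$$

there is a trapping set $K_k$ on which the inter-transmission times are alternately within $L$ of $k$ and within $L$ of $l(k)$. All limit points of their mean lie in

$$
T_k=\left[\frac{k+l(k)}2-L,\ \frac{k+l(k)}2+L\right].
$$

*Step 3: counting.* Fix an integer $D$ with $(\sigma-1)D>4L+2$. After decreasing $\xi$, (10) gives $l(k-D)\ge l(k)+\sigma D-2$. So replacing $k$ by $k-D$ increases $k+l(k)$ by more than $4L$.

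By (2), breakpoints near $z_0c$ are $O(c^2)$ apart. For small $c$, the number of consecutive indices satisfying (11) is therefore at least a constant times $1/c$. Keep every $D$th one. The corresponding intervals $T_k$ are disjoint. So are the sets $K_k$, since the orbit of a common point would have its limiting means in two disjoint intervals.

Finitely many neighborhoods of points $\theta_0$ cover $\Theta$, which makes the constants uniform. ■

## 3 An Example

In this section $a=0.9$ and $b=-0.3$. Then $c=0.4$, $p_*=0.1$, and $g_k=3-4(0.9)^k$ for $k\ge3$. Define

$$
\begin{aligned}
R_1&=g_6^3g_7^2g_8\approx1.008720,& R_2&=g_6^2g_8\approx0.976861,\\
R_3&=R_1g_5^3g_9g_{10}^2\approx0.979225,& R_4&=g_6^2g_7^3\approx0.981118,\\
r_-&=R_4R_1^2\approx0.998303,& r_+&=R_3R_1^3\approx1.005066.
\end{aligned}
$$

The decimals here and below are roundings of explicit rational numbers. Let $\Sigma$ consist of the two segments

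$$
\Sigma=\{(v,\,0.6v):\ r_-p_7<0.4|v|/\delta\le r_+p_7\}.
$$

**Theorem 2.** *Every trajectory either converges to an equilibrium or reaches $\Sigma$. The first-return map to $\Sigma$ is an irrational rotation, with return times $204$ and $113$. Hence the forward images of $\Sigma$ form a finite union of segments $\Lambda$, and the system is uniquely ergodic on $\Lambda$. Every oscillatory trajectory has $\omega$-limit set $\overline\Lambda$ and transmission rate*

$$
\frac{30\log(1/r_-)+17\log r_+}{204\log(1/r_-)+113\log r_+}\approx0.149 .
$$

**Proof:** A trajectory with finitely many transmissions converges, because $|a|<1$. So consider an orbit. Eventually $u_m<0.36<p_3$, so only indices $k\ge4$ occur, and $x$ changes sign from each transmission to the next.

The $5$-adic valuation of $g_k$ is $-k$. No nonempty product of the $g_k$ can therefore equal $1$, and the orbit is aperiodic.

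*Step 1: the orbit visits $I_6\cup I_7$.* Suppose it does not. We have $f(I_4\cup I_5)\subset(0.109,p_7)$, while $f(u)>c-p_8>p_6$ for $p_*<u\le p_7$. So every second term lies in $I_4\cup I_5$. By (3), a term in $I_5$ is followed two steps later by one below $0.12+0.6p_5<p_4$. Hence every second term eventually lies in one fixed $I_k$.

By Lemma 1, a subsequence of the intermediate terms tends from the right to a breakpoint $p_l\ge c-p_k$. Their successors lie in $I_k$ and tend to $c-p_l$, so $c-p_l\ge p_k$. Thus $p_k+p_l=c$, which gives $g_kg_l=1$, a contradiction.

*Step 2: an induced map.* From now on measure $u$ in units of $p_7$, and write $P_k=p_k/p_7$.

| $k$ | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|
| $P_k$ | 1.517020 | 1.273969 | 1.113420 | 1 | 0.916019 | 0.851650 | 0.800992 |
| $g_k$ | 0.375600 | 0.638040 | 0.874236 | 1.086812 | 1.278131 | 1.450318 | 1.605286 |

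While the orbit remains in $I_6\cup I_7$, it follows the map that multiplies by $g_7$ for $u\le P_6$ and by $g_6$ for $u>P_6$. This map absorbs all points into $(g_6P_6,g_7P_6]$, where it is an irrational rotation in $\log u$. So the orbit must leave $I_6\cup I_7$, and it can only leave into $(g_6P_6,1]$. It therefore reaches

$$
Y=(g_6P_6,\ g_6^2g_7^2P_6].
$$

Cut $Y$ at $P_6/(g_6g_8)$, $P_5/g_8$ and $1$. Multiplying endpoints successively by the listed $g_k$ gives the first-return map to $Y$:

| Piece | Interval | Indices $k$ used | Factor |
|---|---|---|---|
| $Y_1$ | $(0.973392,\,0.996449]$ | 8, 6, 7, 6, 7, 6 | $R_1$ |
| $Y_2$ | $(0.996449,\,0.996744]$ | 8, 6, 6 | $R_2$ |
| $Y_3$ | $(0.996744,\,1]$ | 8, 5, 10, 5, 10, 5, 9, 6, 7, 6, 7, 6 | $R_3$ |
| $Y_4$ | $(1,\,1.005138]$ | 7, 7, 6, 7, 6 | $R_4$ |

Points of $Y_1$ increase until they enter another piece. The pieces $Y_2$, $Y_3$ and $Y_4$ return to $Y_1$ and visit it three, three and two times, respectively. The tightest inequality needed is $R_3R_1^2\approx0.996377<0.996449$. They then land in

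$$
(0.999079,\,0.999374],\qquad(1.001793,\,r_+],\qquad(r_-,\,1.003432].
$$

All three intervals lie in $J=(r_-,r_+]\subset Y_3\cup Y_4$. So every orbit reaches $J$.

*Step 3: the rotation.* On $(r_-,1]$ the first return to $J$ multiplies by $r_+$, and takes $30$ transmissions and $204$ time steps. On $(1,r_+]$ it multiplies by $r_-$, and takes $17$ transmissions and $113$ time steps. The sign of $v$ changes only in the second case.

Let $\ell=\log(r_+/r_-)$. Give $\Sigma$ the coordinate $\log(u/r_-)$ when $v>0$, and $\ell+\log(u/r_-)$ when $v<0$. The return map is then the rotation by $\log r_+$ on $\mathbb R/2\ell\mathbb Z$. It is irrational, since no product of positive powers of $r_+$ and $r_-$ equals $1$.

The two cases occur with frequencies $\log(1/r_-)/\ell$ and $\log r_+/\ell$. The remaining assertions follow from the minimality and unique ergodicity of irrational rotations. ■

## 4 Conclusion

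The scalar deadband loop is not ergodic in general. Under fast sampling, its number of attractors is proportional to the sampling frequency, and the long-run network load depends on the initial state. The coarser example of Sec. 3 does have the transitivity that Zhang & Chen [2005] observed in it.

Several problems remain. 1) The constants in Theorem 1 come from compactness, and the threshold $b_0$ is not estimated. 2) We do not know whether $|b|N(a,b)$ converges as $b\to0$ with $\theta$ fixed. 3) The dynamics inside the individual attractors of Theorem 1 is not classified. 4) Higher-dimensional loops are not treated, since their return maps are no longer interval translations.
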